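\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,mathtools,bm,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\X}{\bm{X}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\avg}{avg}

\title{A Short Proof of the One-Sided McDiarmid-Type Inequality\\
for Heavy Tails via Martingale Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

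\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the \emph{one-sided McDiarmid-type inequality} of Eshima, Esposito and Paudice, which bounds the upper tail of a function of independent random variables in terms of conditional moments of order $p\in(1,2]$. The assumption and the constant are those of the original theorem. We take the usual exponential martingale bound and average it over all orders of revealing the inputs. A single transposition identifies the average, and Jensen's inequality finishes the argument. No entropy or change of measure is involved. Reverse KL tensorization, without its boundedness assumption, follows as a corollary.
\end{abstract}

\section{Introduction}
The standard proof of McDiarmid's inequality \citep{mcdiarmid1989} reveals the inputs of a function one at a time and bounds the exponential moment of each martingale increment. It charges every input its own worst case, so the resulting bound involves a \emph{sum of suprema}. Bounds involving the \emph{supremum of the sum}, which can be much smaller, are usually proved by the entropy method \citep{boucheron2003,maurer2012}.

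Recently, \citet[Theorem~3.1]{eshima2026} obtained a bound of the second kind for functions that may have infinite variance. Their upper-tail estimate is exponential in $t^{p/(p-1)}$ and requires only one-sided conditional moments of order $p\in(1,2]$. A direct use of the entropy method loses a constant when $p<2$. To avoid this loss, they prove a new tensorization inequality for the reverse Kullback--Leibler (KL) divergence, and this accounts for most of their argument.

\paragraph{Contribution.} We show that the martingale method already gives their theorem, with the same constant. Each order of revealing the inputs yields an exponential bound with a random correction term. The average of these terms over all orders is an average of conditional expectations of the very sum that is assumed to be bounded. The complete proof consists of Section~\ref{sec:averaging} and Appendix~\ref{app:averaging}, and it uses only basic properties of conditional expectation and the inequalities of Jensen and Markov. Table~\ref{tab:comparison} compares it with the earlier arguments.

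\begin{table}[t]
\centering\small
\caption{\small Three ways to bound $\ln\E[e^{\beta(f(\X)-\E f(\X))}]$ under Assumption~\ref{ass:main}. All three also use a scalar inequality, and all conclude with the Chernoff bound.}
\label{tab:comparison}
\medskip
\begin{tabular}{@{}p{0.23\textwidth}p{0.53\textwidth}l@{}}
\toprule
Proof & Ingredients & Bound\\
\midrule
\citet{eshima2026},\newline Appendix~B.1
& Tilted measures; subadditivity of entropy; Herbst's argument
& $V\beta^p/(p(p-1))$\\
\addlinespace
\citet{eshima2026},\newline Theorem~3.1
& A proof that $f$ is bounded above; tilted measures; averaging over orders with two families of factorial weights; the Donsker--Varadhan formula; joint convexity and a Pythagorean identity for KL
& $V\beta^p/p$\\
\addlinespace
\textbf{This paper}
& Jensen's inequality; averaging over orders with a transposition
& $V\beta^p/p$\\
\bottomrule
\end{tabular}
\end{table}

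\section{Related Work}
\paragraph{The one-sided inequality for heavy tails.}
The only earlier proof of Theorem~\ref{thm:main} that we know is that of \citet{eshima2026}, and we keep two of its ingredients. The first is the estimate for a single input, which rests on a scalar inequality that they attribute to \citet[Lemma~B.8]{behnamnia2025}. We reprove both below. The second is the idea of averaging over orders. They apply it to a decomposition of an exponentially tilted density, and must then control and cancel several KL terms. We apply it to the Doob martingale of the function itself, where these terms do not arise. Remark~\ref{rmk:weights} explains how the two averages are related.

\paragraph{Martingales and random orders.}
Exponential supermartingales with a random correction term are classical \citep{freedman1975}. For functions of independent inputs, \citet{kuzborskij2019} derive inequalities of this type whose variance proxy depends on the order of the inputs. Averaging increments over all orders goes back at least to \citet{shapley1953}. Closest to our use of it, \citet{barber2024} averages exponential supermartingale bounds over permutations by Jensen's inequality, in order to treat weighted sums of exchangeable variables. The last step in Appendix~\ref{app:averaging} is the same device. What we add is the observation that, for a general function of independent inputs, this averaging moves the supremum outside the sum at no cost.

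\section{Results}\label{sec:results}
Throughout, $\X=(X_1,\ldots,X_n)$ has independent coordinates in a measurable space $\mathcal X$, and $f:\mathcal X^n\to\mathbb R$ is measurable with $f(\X)$ integrable. For $k\in[n]\coloneqq\{1,\ldots,n\}$, put $\X_{-k}\coloneqq(X_j)_{j\ne k}$ and $\E^{(k)}[\cdot]\coloneqq\E[\cdot\mid\X_{-k}]$. Relations between random variables are understood almost surely. With $P_{X_k}$ denoting the law of $X_k$, define the gap
\[
D_k\coloneqq\esssup_{z\sim P_{X_k}}f(X_1,\ldots,X_{k-1},z,X_{k+1},\ldots,X_n)-f(\X)\ \ge0 .
\]

\begin{assumption}\label{ass:main}
For some $p\in(1,2]$,
\[
V\coloneqq\bigg\|\sum_{k=1}^n\E^{(k)}[D_k^p]\bigg\|_{L_\infty}<\infty .
\]
\end{assumption}

\begin{theorem}[{\citealp[Theorem~3.1]{eshima2026}}]\label{thm:main}
Suppose that Assumption~\ref{ass:main} holds. When $V>0$, we have
\begin{equation}\label{eq:tail}
\Pp\bigl(f(\X)-\E[f(\X)]\ge t\bigr)
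\le\exp\!\left(-\frac{p-1}{p}\,\frac{t^{p/(p-1)}}{V^{1/(p-1)}}\right)
\qquad\text{for all }t>0 .
\end{equation}
When $V=0$, we have $f(\X)=\E[f(\X)]$ almost surely. In both cases, for each $\delta\in(0,1)$, the inequality
\begin{equation}\label{eq:confidence}
f(\X)-\E[f(\X)]\le V^{1/p}\left(\frac{p}{p-1}\ln\frac1\delta\right)^{(p-1)/p}
\end{equation}
holds with probability at least $1-\delta$.
\end{theorem}

\subsection{Martingale averaging and proof of the main theorem}\label{sec:averaging}
The following proposition passes from one input to all $n$ inputs.

\begin{proposition}\label{prop:averaging}
Let $H$ be an integrable function of $\X$. For each $k\in[n]$, let $W_k$ be an integrable function of $\X_{-k}$ such that
\begin{equation}\label{eq:local}
\E^{(k)}\bigl[e^{H-\E^{(k)}[H]}\bigr]\le e^{W_k}.
\end{equation}
If $\sum_{k=1}^nW_k\le c$ for a constant $c$, then $\E[e^{H-\E[H]}]\le e^c$.
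\end{proposition}

The idea is as follows, and Appendix~\ref{app:averaging} gives the proof. Revealing input $k$ costs the conditional expectation of $W_k$ given the inputs revealed before it. These $n$ costs are conditioned on different sets of inputs, so the bound on $\sum_kW_k$ does not apply to them directly. We therefore order the inputs at random together with an extra symbol $0$. Since $W_k$ does not depend on $X_k$, exchanging the symbols $0$ and $k$ shows that, on average, we may condition $W_k$ on the inputs that precede $0$ instead. This set is the same for every $k$.

\begin{proofof}{Theorem~\ref{thm:main}}
For $s\ge0$ we have $1-e^{-s}\le\min\{s,1\}\le s^{p-1}$. Integrating over $[0,u]$ gives
\begin{equation}\label{eq:scalar}
e^{-u}\le1-u+\frac{u^p}{p},\qquad u\ge0 .
\end{equation}
Given $\beta>0$, set
\[
H\coloneqq\beta f(\X),\qquad W_k\coloneqq\frac{\beta^p}{p}\,\E^{(k)}[D_k^p].
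\]
Both $D_k$ and $W_k$ are integrable, because $\E[D_k^p]<\infty$. As $f(\X)+D_k$ is a function of $\X_{-k}$, we have $H-\E^{(k)}[H]=\beta\E^{(k)}[D_k]-\beta D_k$. Hence \eqref{eq:scalar} and $1+y\le e^y$ give
\begin{equation}\label{eq:one-input}
\E^{(k)}\bigl[e^{H-\E^{(k)}[H]}\bigr]
\le e^{\beta\E^{(k)}[D_k]}\bigl(1-\beta\E^{(k)}[D_k]+W_k\bigr)
\le e^{W_k}.
\end{equation}
Proposition~\ref{prop:averaging} therefore applies with $c=V\beta^p/p$, and Markov's inequality yields
\[
\Pp\bigl(f(\X)-\E[f(\X)]\ge t\bigr)\le\exp\!\left(-\beta t+\frac{V\beta^p}{p}\right).
\]
When $V>0$, the choice $\beta=(t/V)^{1/(p-1)}$ gives \eqref{eq:tail}, and equating its right-hand side to $\delta$ gives \eqref{eq:confidence}. When $V=0$, letting $\beta\to\infty$ for each $t>0$ shows that $f(\X)\le\E[f(\X)]$, which forces equality almost surely.
\end{proofof}

\begin{remark}\label{rmk:weights}
The set of inputs preceding $0$ equals a given $T\subseteq[n]$ with probability $|T|!\,(n-|T|)!/(n+1)!$. These are the weights of the auxiliary density in \citet[Appendix~A.2]{eshima2026}, and the exchange of $0$ and $k$ is a bijective form of the factorial identity used there. Our proof does not need the values of the weights.
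\end{remark}

\subsection{Applications}\label{sec:applications}
We record two by-products, proved in Appendix~\ref{app:applications}. Neither is needed for Theorem~\ref{thm:main}.

\subsubsection{Reverse KL Tensorization}
\citet[Proposition~3.4]{eshima2026} prove the next inequality for $H\le0$. That restriction can be dropped.

\begin{corollary}\label{cor:reverse}
Every integrable function $H$ of $\X$ satisfies
\[
\ln\E[e^H]-\E[H]\le\bigg\|\sum_{k=1}^n\Bigl(\ln\E^{(k)}[e^H]-\E^{(k)}[H]\Bigr)\bigg\|_{L_\infty}.
\]
\end{corollary}

When finite, the left-hand side is $\KL(P\Vert Q)$, where $P$ is the law of $\X$ and $dQ/dP$ is proportional to $e^H$. The summands on the right are the corresponding conditional divergences.

\subsubsection{Unbounded Conditional Moments}
The uniform bound in Assumption~\ref{ass:main} enters only in the last line of the averaging argument. It can thus be replaced by an exponential moment, in the manner of the exponential Efron--Stein inequality \citep{boucheron2003}.

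\begin{corollary}\label{cor:unbounded}
Let $p\in(1,2]$, and suppose that $\Sigma\coloneqq\sum_{k=1}^n\E^{(k)}[D_k^p]$ is integrable. For all $\beta>0$ and $\theta\in(0,1)$,
\[
\ln\E\bigl[e^{\theta\beta(f(\X)-\E[f(\X)])}\bigr]
\le(1-\theta)\ln\E\left[\exp\!\left(\frac{\theta}{1-\theta}\,\frac{\beta^p\Sigma}{p}\right)\right].
\]
\end{corollary}

\section{Conclusion and Future Work}
The inequality of \citet{eshima2026} follows from the classical martingale argument, averaged over the order of the inputs. The heavy-tail assumption is used only to verify the one-input bound \eqref{eq:local}, so any other bound of that form can take its place. Independence enters the averaging only through the identity \eqref{eq:drop} below. It would be interesting to know whether an approximate form of this identity leads to useful bounds for weakly dependent inputs.

\appendix

\section{Deferred proofs}
\paragraph{Notation.}
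For $S\subseteq[n]$, write $\E_S[\cdot]\coloneqq\E[\cdot\mid(X_j)_{j\in S}]$. Since $X_k$ is independent of $\X_{-k}$,
\begin{equation}\label{eq:drop}
\E_S[G]=\E_{S\setminus\{k\}}[G]
\qquad\text{for every integrable function $G$ of $\X_{-k}$.}
\end{equation}
The letter $\pi$ denotes an ordering of the $n+1$ symbols $0,1,\ldots,n$, and $\avg_\pi$ is the arithmetic mean over all such orderings. For $0\le k\le n$, let $S_k(\pi)$ be the set of elements of $[n]$ that precede $k$ in $\pi$.

\subsection{Proof for martingale averaging (Section~\ref{sec:averaging})}\label{app:averaging}
\begin{proofof}{Proposition~\ref{prop:averaging}}
We first treat a fixed order. Put $\xi_k\coloneqq H-\E^{(k)}[H]-W_k$, so that \eqref{eq:local} reads $\E^{(k)}[e^{\xi_k}]\le1$. For $S\subseteq[n]\setminus\{k\}$, the identity \eqref{eq:drop} and the tower property give
\begin{equation}\label{eq:increment}
\E_{S\cup\{k\}}[\xi_k]=\E_{S\cup\{k\}}[H]-\E_S[H]-\E_S[W_k],
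\end{equation}
while conditional Jensen's inequality gives
\[
\E_S\bigl[\exp\bigl(\E_{S\cup\{k\}}[\xi_k]\bigr)\bigr]
\le\E_S\bigl[e^{\xi_k}\bigr]
=\E_S\bigl[\E^{(k)}[e^{\xi_k}]\bigr]\le1 .
\]
Reveal the inputs in the order $\pi$, skipping the symbol $0$. The positive factor $\exp(\E_{S_k(\pi)\cup\{k\}}[\xi_k])$ is known once $X_k$ is revealed, and its conditional mean given the earlier inputs is at most $1$. Conditioning successively, from the last input to the first, shows that the product of these $n$ factors has mean at most $1$. By \eqref{eq:increment}, the terms in $H$ telescope, and so
\begin{equation}\label{eq:fixed}
\E\bigl[e^{H-\E[H]-A_\pi}\bigr]\le1,
\qquad\text{where}\quad
A_\pi\coloneqq\sum_{k=1}^n\E_{S_k(\pi)}[W_k].
\end{equation}

We next average $A_\pi$. Fix $k\in[n]$. Exchanging the symbols $0$ and $k$ is a bijection $\pi\mapsto\pi'$ of the orderings, and $S_k(\pi')=S_0(\pi)\setminus\{k\}$. Together with \eqref{eq:drop}, this gives
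\[
\avg_\pi\E_{S_k(\pi)}[W_k]
=\avg_\pi\E_{S_0(\pi)\setminus\{k\}}[W_k]
=\avg_\pi\E_{S_0(\pi)}[W_k].
\]
Summing over $k$, we obtain
\begin{equation}\label{eq:average}
\overline A\coloneqq\avg_\pi A_\pi=\avg_\pi\E_{S_0(\pi)}\bigg[\sum_{k=1}^nW_k\bigg].
\end{equation}

Finally, by convexity of the exponential and \eqref{eq:fixed},
\begin{equation}\label{eq:final}
\E\bigl[e^{H-\E[H]-\overline A}\bigr]\le\avg_\pi\E\bigl[e^{H-\E[H]-A_\pi}\bigr]\le1 .
\end{equation}
If $\sum_kW_k\le c$, then $\overline A\le c$ by \eqref{eq:average}, and hence $\E[e^{H-\E[H]}]\le e^c$.
\end{proofof}

\subsection{Proofs for the applications (Section~\ref{sec:applications})}\label{app:applications}
\begin{proofof}{Corollary~\ref{cor:reverse}}
Let $c$ be the right-hand side, which we may assume to be finite, and put $W_k\coloneqq\ln\E^{(k)}[e^H]-\E^{(k)}[H]$. Each $W_k$ is nonnegative by Jensen's inequality, so it lies in $[0,c]$ and is integrable. Condition \eqref{eq:local} holds with equality, and Proposition~\ref{prop:averaging} applies.
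\end{proofof}

\begin{proofof}{Corollary~\ref{cor:unbounded}}
Take $H$ and $W_k$ as in the proof of Theorem~\ref{thm:main}, so that $\sum_kW_k=\beta^p\Sigma/p$. The estimate \eqref{eq:one-input} requires only $\E[D_k^p]<\infty$, and \eqref{eq:average} and \eqref{eq:final} were derived without any uniform bound on $\sum_kW_k$. Put $r\coloneqq\theta/(1-\theta)$. H\"older's inequality and \eqref{eq:final} give
\[
\E\bigl[e^{\theta(H-\E[H])}\bigr]
\le\Bigl(\E\bigl[e^{H-\E[H]-\overline A}\bigr]\Bigr)^{\theta}
\Bigl(\E\bigl[e^{r\overline A}\bigr]\Bigr)^{1-\theta}
\le\Bigl(\E\bigl[e^{r\overline A}\bigr]\Bigr)^{1-\theta}.
\]
By \eqref{eq:average} and Jensen's inequality, $\E[e^{r\overline A}]\le\E[e^{r\beta^p\Sigma/p}]$. Taking logarithms completes the proof.
\end{proofof}

\end{document}
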